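\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bw}{\mathbf w}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ad}{{\operatorname{ad}}}
\newcommand{\Cus}{\operatorname{Cus}}
\newcommand{\DI}{\operatorname{DI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
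\newcommand{\SU}{\operatorname{SU}}
\newcommand{\tw}[1]{{}^{#1}\!}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Weights for $\ell$-compact groups at all primes]{Weights for homotopy fixed points of $\ell$-compact groups at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, Malle and Semeraro counted the weights of the fusion system defined by a twisted Adams operation on an $\ell$-compact group. They assumed that the group is simply connected, that the twist has order prime to $\ell$, and that $\ell$ is odd and very good. We remove all of these hypotheses. We give a closed formula for the number of weights for every prime, every connected $\ell$-compact group and every self-equivalence whose homotopy fixed points have finite homotopy groups. The formula follows the pattern of the generalised Springer correspondence. For odd $\ell$ it shows that the number of irreducible characters of the relative Weyl group is always a lower bound, and it decides when the bound is attained. The proof uses the recent solution of Alperin's weight conjecture for finite groups.
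\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of results}

This paper determines the number of weights of the fusion systems that arise as homotopy fixed points on connected $\ell$-compact groups.

Let $\ell$ be a prime and $\cF$ a saturated fusion system on a finite $\ell$-group. Its number of weights $\bw(\cF)$ is the number of $\cF$-classes of pairs $(P,\theta)$, with $P$ an $\cF$-centric subgroup and $\theta\in\Irr(\Out_\cF(P))$ of $\ell$-defect zero. As in \cite{KMS}, we identify an $\ell$-compact group with its classifying space $X$. Assume that $X$ is connected, with Weyl group $(W,L)$. A self-equivalence $\sigma$ of $X$ determines a coset of $W$ in $N_{\GL(L)}(W)$, which we write $W\sigma$. We call $\sigma$ \emph{admissible} if no element of $W\sigma$ has eigenvalue~$1$. The homotopy fixed point space $X^{h\sigma}$ is then the classifying space of a saturated fusion system (Proposition~\ref{prop:product}), and we denote its number of weights by $\bw(X,\sigma)$. For other $\sigma$ there is no such fusion system (Remark~\ref{rem:adm}). The basic admissible maps are the twisted Adams operations $\tau\psi^q$, with $\tau$ of finite order in $\Out(X)$ and $q$ a power of a prime other than $\ell$.

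The main theorem of Kessar, Malle and Semeraro \cite[Thm.~1]{KMS} states that
\begin{equation}\label{eq:kms}
 \bw(X,\tau\psi^q)=|\Irr(W_e)|
\end{equation}
if $\ell$ is odd and very good for $(W,L)$, $X$ is simply connected and $\tau$ has order prime to $\ell$. Here $e$ is the order of $q$ modulo $\ell$ and $W_e$ is the relative Weyl group of Lehrer and Springer. They ask how far the hypotheses can be weakened, and in particular what happens in types $F_4$, $E_6$, $E_7$ and $E_8$ at bad primes \cite[\S1 and Rem.~4.5]{KMS}. We answer both questions.

We need some notation. Let $X_1,\ldots,X_r$ be the simple factors of the universal cover of $X$, with Weyl groups $W_i$ and centres $Z_i$. The component group $\cZ$ of the centre of $X$ is a quotient of $\prod_iZ_i$, so every $\chi\in\Irr(\cZ)$ has components $\chi_i\in\Irr(Z_i)$. Let $I$ be a set of representatives for the orbits of $\sigma$ on the factors. If the orbit of $i\in I$ has length $m$, let $\sigma_i$ be the self-equivalence of $X_i$ induced by $\sigma^m$. It is admissible if $\sigma$ is.

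Suppose first that $\ell$ is odd. Then $\sigma_i=\tau_i\psi^{q_i}$ with $\tau_i$ of finite order and $q_i\in1+\ell\ZZ_\ell$. Choose a fixed space $E_i$ of maximal dimension among those of the elements of $W_i\tau_i$, and put
$$W_\sigma:=\prod_{i\in I}N_{W_i}(E_i)/C_{W_i}(E_i).$$
This is a reflection group, equal to $W_e$ when $\sigma=\tau\psi^q$. If $\chi$ is $\sigma$-invariant and $\chi_i$ has order $d>1$, then the $i$th factor is $W_i$ itself, and it is $\fS_n$ or $W(E_6)$. Replace each such factor by $\fS_{n/d}$ or $W(G_2)$ respectively, and call the result $W_{\sigma,\chi}$. Finally, for an irreducible reflection group $R$ put $\kappa_\ell(R):=|\Irr(R)|+1$ if
\begin{equation}\label{eq:list}
\begin{aligned}
 &\ell=3\text{ and }R\in\{W(G_2),W(F_4),W(E_8),G_{12}\},\text{ or}\\
 &\ell=5\text{ and }R\in\{W(E_8),G_{29},G_{31}\},\quad\text{or}\quad
 \ell=7\text{ and }R=G_{34}.
\end{aligned}
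\end{equation}
Put $\kappa_\ell(R):=|\Irr(R)|$ otherwise, and extend $\kappa_\ell$ multiplicatively to products.

\begin{thmA}[Odd primes]\label{thm:odd}
 Let $\ell$ be odd, $X$ a connected $\ell$-compact group and $\sigma$ an admissible self-equivalence of $X$. Then
 $$\bw(X,\sigma)=\sum_{\chi\in\Irr(\cZ)^\sigma}\kappa_\ell(W_{\sigma,\chi}).$$
\end{thmA}

For $\ell=2$ we use the numbers in Table~\ref{tab:two}. There $\mathsf p(x)$ and $\mathsf b(x)$ count the partitions and the bipartitions of $x$, and are zero unless $x$ is a non-negative integer. The index $j$ runs over positive integers, and $t$ over the triangular numbers $0,1,3,6,\ldots$. We take $N\ge7$, and $\epsilon$ generates the kernel of $\Spin(N)\to\operatorname{SO}(N)$.

\begin{table}[htb]
\caption{The numbers $u(Y,\sigma,\chi)$ for simple $Y$ with Weyl group $W$}\label{tab:two}
\renewcommand{\arraystretch}{1.25}
$\begin{array}{l|l|l}
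 Y&\chi&u(Y,\sigma,\chi)\\ \hline
 \SU(n)&\text{of order }d&\mathsf p(n/d)\\
 \Sp(n)&\text{any}&\sum_{(-1)^t=\chi(-1)}\mathsf b(n-t)\\
 \Spin(N),\ N\text{ odd}&1&\sum_{j\text{ odd}}\mathsf b((N-j^2)/2)\\
 \Spin(N),\ N\text{ even}&1&|\Irr(W)^\sigma|+\sum_{4\mid j}\mathsf b((N-j^2)/2)\\
 \Spin(N),\ N\text{ even}&\chi\ne1,\ \chi(\epsilon)=1&\sum_{j\equiv2\,(4)}\mathsf b((N-j^2)/2)\\
 \Spin(N)&\chi(\epsilon)=-1&\sum_t\mathsf b((N-t)/4)\\
 G_2,\ F_4,\ E_8&1&|\Irr(W)^\sigma|+1\\
 E_6,\ E_7,\ \DI(4)&1&|\Irr(W)|\\
 E_7&\chi\ne1&26
\end{array}$
\end{table}

\begin{thmA}[The prime $2$]\label{thm:two}
 Let $X$ be a connected $2$-compact group and $\sigma$ an admissible self-equivalence of $X$. Then
 $$\bw(X,\sigma)=\sum_{\chi\in\Irr(\cZ)^\sigma}\ \prod_{i\in I}u(X_i,\sigma_i,\chi_i).$$
\end{thmA}

For Frobenius maps in good characteristic, the entries of Table~\ref{tab:two} count the stable local systems on unipotent classes with central character $\chi$. So at the prime $2$ weights are counted by unipotent classes; see Corollary~\ref{cor:lie}. The two theorems also give the exact range in which the Weyl group alone counts the weights.

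\begin{corA}\label{cor:equality}
 Let $X$ be a connected $\ell$-compact group and $\sigma$ admissible.
 \begin{enumerate}
  \item[\rm(a)] If $\ell$ is odd, then $\bw(X,\sigma)\ge|\Irr(W_\sigma)|$. Equality holds if and only if $\Irr(\cZ)^\sigma=1$ and no irreducible factor of $W_\sigma$ occurs in \eqref{eq:list}.
  \item[\rm(b)] If $\ell=2$, then $\bw(X,\sigma)\ge|\Irr(W)^\sigma|$. Equality holds if and only if $\Irr(\cZ)^\sigma=1$ and no $X_i$ has type $B_n$ $(n\ge4)$, $C_n$ $(n\ge6)$, $D_n$ $(n\ge8)$, $G_2$, $F_4$ or $E_8$.
 \end{enumerate}
\end{corA}

For example, let $q\equiv1\pmod\ell$. The simply connected groups $F_4$, $E_6$, $E_7$, $E_8$ have $\bw(X,\psi^q)=26,25,86,113$ for $\ell=2$ and $26,39,60,113$ for $\ell=3$. The value for $E_8$ and $\ell=5$ is again $113$. Thus \eqref{eq:kms} holds for $E_7$ at the bad prime $3$. Unlike in \cite{KMS}, the answer can depend on the power of $\ell$ dividing $q-1$: for $\SU(9)$ and $\ell=3$ it is $42$ if $9\mid q-1$, and $36$ otherwise.

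Several cases outside \eqref{eq:kms} have been studied before. The four Aguad\'e groups are treated in \cite[Thm.~4.4]{KMS} and $\DI(4)$ by Lynd and Semeraro \cite{LS}; we use both results, as well as \eqref{eq:kms}. Weights were classified for special linear and unitary groups by Feng \cite{Fe19}, for $G_2(q)$ by An \cite{An94}, and for $F_4(q)$ by An--Hiss--L\"ubeck \cite{AHL} and Feng--Yu--Zhang \cite{FYZ}. Feng, Malle and Zhang \cite{FMZ} give a generic approach at most good primes. The parallel question for compact Lie groups is studied in \cite{KMS23}. On the global side, Geck and Hiss \cite{GH97} counted the Brauer characters in the union of the unipotent blocks of adjoint groups at bad primes. The link with unipotent classes for classical groups at $\ell=2$ goes back to Geck \cite{Ge94}; see also Chaneb \cite{Ch}.

Our theorems depend on the blockwise Alperin weight conjecture for finite groups, proved in the recent preprint \cite{Op26}. That result turns weights into Brauer characters, but evaluates neither number. Our work consists in reducing $(X,\sigma)$ to a finite group, and in counting the Brauer characters of principal blocks together with the action of diagonal automorphisms. We use the classification of $\ell$-compact groups, and we do not obtain a case-free proof or a natural bijection.

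\medskip\noindent\textbf{Structure of the paper:}
Section~\ref{sec:red} expresses $\bw(X,\sigma)$ in terms of the simple factors. In Section~\ref{sec:uni} we restrict Brauer characters to unipotent elements, which deals with the classical types. Section~\ref{sec:exc} treats the exceptional types at bad primes. The main results are proved in Section~\ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From homotopy fixed points to finite groups}\label{sec:red}

\subsection{Background}
Connected $\ell$-compact groups are classified by their $\ZZ_\ell$-root data, and $\Out(X)$ is the outer automorphism group of the root datum \cite{AGMV,AG09}. A simple $\ell$-compact group is of Lie type or exotic. The exotic ones are simply connected with trivial centre, and for $\ell=2$ the only one is $\DI(4)$. We use the following three facts.
\begin{enumerate}
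 \item[(T1)] If $\sigma$ and $\sigma'$ generate the same closed subgroup of $\Out(X)$, then $X^{h\sigma}\simeq X^{h\sigma'}$ \cite[Thm.~2.4]{BMO}.
 \item[(T2)] Let $\bG$ be connected reductive in characteristic $p\ne\ell$, with a Steinberg endomorphism $F$. If $(X,\sigma)$ is the associated pair, then $X^{h\sigma}\simeq(B\bG^F)^\wedge_\ell$ (Friedlander; see \cite[Thm.~3.1]{BMO}).
 \item[(T3)] Let $\ell$ be odd, $X$ simply connected and $\sigma=\tau\psi^q$, with $\tau$ of order prime to $\ell$ and $q\in1+\ell\ZZ_\ell$. Then $X^{h\sigma}\simeq(X')^{h\psi^q}$ for a simply connected $X'$ with Weyl group $W_\sigma$ acting on $\bigoplus_iE_i$ (\cite{BM07,GL20}; see \cite[Thm.~3.4]{KMS}).
\end{enumerate}

For a finite group $H$ we write $\cF_\ell(H)$ for its $\ell$-fusion system and $B_0(H)$ for its principal $\ell$-block, and we put $l(H):=|\IBr(B_0(H))|$. The main theorem of \cite{Op26}, applied to the principal block, reads as follows.

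\begin{thm}[\cite{Op26}]\label{thm:awc}
 Every finite group $H$ satisfies $\bw(\cF_\ell(H))=l(H)$.
\end{thm}

\subsection{Simple $\ell$-compact groups}
Let $Y$ be simple and simply connected. A \emph{model} of $(Y,\sigma)$ is a simple simply connected algebraic group $\bG$, with associated $\ell$-compact group $Y$, together with a Frobenius map $F$ that generates the same closed subgroup of $\Out(Y)$ as $\sigma$. The identity counts as a graph automorphism below.

\begin{lem}\label{lem:simple}
 Let $Y$ be simple and simply connected, and let $\sigma$ be admissible.
 \begin{enumerate}
  \item[\rm(a)] If $\ell$ is odd, then $\sigma=\tau\psi^q$ for unique $\tau$ of finite order and $q\in1+\ell\ZZ_\ell$. The order of $\tau$ is prime to $\ell$, unless $\ell=3$ and $\tau$ is a triality of $D_4$.
  \item[\rm(b)] If $\ell=2$, then either $\sigma=\tau\psi^q$ with $\tau$ a graph automorphism and $1\ne q\in1+4\ZZ_2$, or $Y$ has type $G_2$, $\sigma$ exchanges the two classes of reflections and $Y^{h\sigma}\simeq B(\tw2G_2(27))^\wedge_2$.
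  \item[\rm(c)] Suppose that $Y$ is of Lie type and $\sigma=\gamma\psi^c$, with $\gamma$ a graph automorphism and $c\in\ZZ_\ell^\times$ of infinite order. Then $(Y,\sigma)$ has a model over $\FF_p$ with twist $\gamma$ for infinitely many primes $p\equiv c\pmod{\ell^2}$. This applies whenever $Z(Y)\ne1$.
  \item[\rm(d)] The space $Y^{h\sigma}$ is the classifying space of a saturated fusion system.
 \end{enumerate}
\end{lem}

\begin{proof}
We use the description of $\Out(Y)$ in \cite[\S13]{AGMV} and \cite[\S8.4]{AG09}. For odd $\ell$ it is the direct product of $1+\ell\ZZ_\ell$ with a finite group. That group has order prime to $\ell$, except that it is $\fS_3$ for $D_4$ and $\ell=3$. This gives~(a).

For $\ell=2$ and $Y$ not of type $G_2$, the group $\Out(Y)$ is generated by Adams operations and graph automorphisms. Now $\psi^{-1}$ is a graph automorphism, and graph automorphisms are not admissible, so the first alternative in (b) holds. In type $G_2$ there is a further generator $\alpha$, the exceptional isogeny, with $\alpha^2=\psi^3$. Hence $\Out(Y)\cong\ZZ_2$. Every element that is not an Adams operation is a topological generator, as is $\alpha^3$. So (b) follows from (T1) and (T2).

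For (c) let $m$ be $\ell^2(\ell-1)$ times the order of $\gamma$. The coset $c\,\overline{\langle c^m\rangle}$ is open in $\ZZ_\ell^\times$, so it contains infinitely many primes $p$. For these we have $\overline{\langle p^m\rangle}=\overline{\langle c^m\rangle}$, so $\gamma\psi^p$ and $\sigma$ generate the same closed subgroup. Now let $Z(Y)\ne1$. If $\ell=2$, the hypothesis holds by (b). If $\ell$ is odd, then $W=\fS_n$ with $\ell\mid n$ or $W=W(E_6)$ with $\ell=3$, and $\sigma=\psi^c$ for some $c$. Every root of unity in $\ZZ_\ell$ is an eigenvalue of an element of $W$, so $c$ has infinite order.

By (b), (c), (T1) and (T2), part (d) remains to be shown for $\DI(4)$ and in the situation of (T3). For $\DI(4)$ we may take $q$ prime by (T1), and we obtain a Benson--Solomon fusion system \cite[Thm.~4.5]{LO02}. In the situation of (T3), if $q=1$ then admissibility forces $Y'$ to be trivial. Otherwise we take $q$ prime by (T1) and apply \cite[Thm.~A]{BM07} to $Y'$.
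\end{proof}

\subsection{Diagonal automorphisms}
For a connected reductive group $\bG$ with Frobenius map $F$ we write $G=\bG^F$ and $\bar G=\bG_\ad^F$. The cokernel of $G\to\bar G$ is $H^1(F,Z(\bG))$, whose characters are the $F$-stable characters $\chi$ of $Z(\bG)/Z^\circ(\bG)$. This group acts on the class functions of $G$. A subscript $\chi$ will denote the $\chi$-isotypic part of a stable subspace. We put
$$l_\chi(G):=\dim\big(\CC\IBr(B_0(G))\big)_\chi .$$

We shall use the following consequence of Green's theorem \cite[Thm.~8.11 and Cor.~9.6]{Nav}. If $M$ is normal in $H$ of $\ell$-power index, then $l(H)$ is the number of $H$-orbits on $\IBr(B_0(M))$.

\begin{lem}\label{lem:clifford}
 Let $\bG$ be simple and simply connected, and put $M=O^\ell(\bar G)$. Each $\chi\in\Irr(\bar G/M)$ has multiplicity $l_\chi(G)$ in $\CC\IBr(B_0(M))$. In particular $l(\bar G)=l_1(G)$.
\end{lem}

\begin{proof}
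Let $G_0=G/Z(G)\le M$. The principal blocks of $G$ and $G_0$ have the same Brauer characters. By Clifford theory, restriction maps $\CC\IBr(B_0(M))$ onto the $M$-invariants of $\CC\IBr(B_0(G_0))$. It suffices to show that this map is injective.

A non-trivial $\lambda\in\Irr(M/G_0)$ extends to a linear character of $\bar G$ of $\ell'$-order. This extension lies in the Lusztig series of a non-trivial $\ell'$-element, so it is not in $B_0(\bar G)$ \cite{BrM}. Hence $\lambda$ is not in $B_0(M)$, and the blocks $\lambda B_0(M)$ are pairwise distinct. If $f\in\CC\IBr(B_0(M))$ vanishes on $G_0$, then $\sum_\lambda\lambda f=0$, and so $f=0$.
\end{proof}

\subsection{A product formula}
For each $i\in I$ with $Z_i\ne1$ choose a model $(\bG_i,F_i)$ of $(X_i,\sigma_i)$. Then $\Irr(Z_i)^{\sigma_i}$ is the group of $F_i$-stable characters of $Z(\bG_i)$ of $\ell$-power order. For $\chi$ in this group put $n_i(\chi):=l_\chi(G_i)$. If $Z_i=1$, put $n_i(1):=\bw(X_i,\sigma_i)$.

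\begin{prop}\label{prop:product}
 Let $X$ be connected and $\sigma$ admissible. Then $X^{h\sigma}$ is the classifying space of a saturated fusion system, and
 $$\bw(X,\sigma)=\sum_{\chi\in\Irr(\cZ)^\sigma}\ \prod_{i\in I}n_i(\chi_i).$$
\end{prop}

\begin{proof}
If $Z_j=1$, the coroot and coweight lattices of $X_j$ agree, so $X_j$ is a direct factor of $X$. The product of these factors is $\sigma$-stable, and so is its complement. If $\sigma$ permutes the factors of $Y^m$ cyclically, then $(Y^m)^{h\sigma}\simeq Y^{h\sigma^m}$. Moreover $\bw$ is multiplicative on products \cite[proof of Thm.~4.2]{KMS}. By Lemma~\ref{lem:simple}(d) we may therefore assume that all $Z_j$ are non-trivial.

Let $BZ\to X\to\bar X$ be the fibration given by the centre $Z$ of $X$ \cite{DW95}, so that $\bar X=\prod_jX_j/Z_j$. It is compatible with $\sigma$, and it induces a fibre sequence
$$(BZ)^{h\sigma}\longrightarrow X^{h\sigma}\longrightarrow\bar X^{h\sigma}.$$
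By (T1) and (T2) the base is $(B\bar G)^\wedge_\ell$, where $\bar G=\prod_{i\in I}\bar G_i$. The spaces $X$ and $\bar X$ have trivial fundamental group. So $X^{h\sigma}$ and $\bar X^{h\sigma}$ are connected and $\ell$-complete, and their fundamental groups are the $\sigma$-coinvariants of $\pi_2(X)$ and of $\pi_2(\bar X)=\prod_jZ_j$. Since $\pi_2(X)\to\pi_2(\bar X)$ has cokernel $\cZ$, the map
$$\pi_1(X^{h\sigma})\longrightarrow\pi_1(\bar X^{h\sigma})=\bar G/O^\ell(\bar G)$$
has cokernel with character group $\Irr(\cZ)^\sigma$. Write its image as $H/O^\ell(\bar G)$. The corresponding covering of $\bar X^{h\sigma}$ is $(BH)^\wedge_\ell$.

The only homotopy groups of $BZ$ are $\pi_1=\cZ$ and the lattice $\pi_2=L^W$. By admissibility, $\sigma-1$ is injective on $L^W$ with finite cokernel. So the base component of $(BZ)^{h\sigma}$ is $BA$ for a finite $\ell$-group $A$, and we obtain a fibre sequence $BA\to X^{h\sigma}\to(BH)^\wedge_\ell$. Its pullback to $BH$ has total space $B\hat H$, for a finite group $\hat H$ with $\hat H/A=H$.

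The fundamental group of $(BH)^\wedge_\ell$ is a finite $\ell$-group, so it acts nilpotently on each $H_k(BA;\FF_\ell)$. The Serre spectral sequence shows that $B\hat H\to X^{h\sigma}$ is a mod $\ell$ homology equivalence. Thus $X^{h\sigma}\simeq(B\hat H)^\wedge_\ell$ is the classifying space of $\cF_\ell(\hat H)$. The outer action of $H$ on $A$ factors through the same $\ell$-group, so $\hat H/C_{\hat H}(A)$ is an $\ell$-group. By Theorem~\ref{thm:awc} and \cite[Thm.~9.10]{Nav},
$$\bw(X,\sigma)=l(\hat H)=l(H).$$
This is the number of $H$-orbits on $\prod_i\IBr(B_0(O^\ell(\bar G_i)))$. It equals the sum of the multiplicities of the characters of $\bar G/H$ in the associated permutation module. Lemma~\ref{lem:clifford} now gives the stated formula, but with $l_{\alpha_i(\chi_i)}(G_i)$ in place of $l_{\chi_i}(G_i)$. Here $\alpha_i$ is an automorphism of $\Irr(Z_i)^{\sigma_i}$, which records the effect on $\pi_1$ of the chosen equivalence $(X_i/Z_i)^{h\sigma_i}\simeq(B\bar G_i)^\wedge_\ell$.

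It remains to show that $l_{\alpha_i(\chi)}(G_i)=l_\chi(G_i)$. If $\Irr(Z_i)^{\sigma_i}$ is cyclic, this holds because permutation characters are rational. Otherwise $\ell=2$, $X_i$ has type $D_{2k}$ and $\sigma_i$ centralises $Z_i$. For $\chi\ne1$, the formula just proved shows that $X_i/\ker\chi$ has $l_1(G_i)+l_{\alpha_i(\chi)}(G_i)$ weights. By (T1), (T2) and Theorem~\ref{thm:awc}, this number is also $l((\bG_i/\ker\chi)^F)$. The latter group is a central extension, by a group of order $2$, of the kernel of $\chi$ on $\bar G_i$. So the number is $l_1(G_i)+l_\chi(G_i)$, as required.
\end{proof}

In all cases we have $n_i(1)=\bw(X_i/Z_i,\sigma_i)$. Hence
\begin{equation}\label{eq:n1}
 n_i(1)=l(\bar G)=l_1(G)\qquad\text{for \emph{every} model $(\bG,F)$ of $(X_i,\sigma_i)$.}
\end{equation}

\begin{rem}\label{rem:adm}
Suppose that an element of $W\sigma$ fixes a vector $v\ne0$. Let $d>0$ be the least degree of a homogeneous $W$-invariant not vanishing at $v$. Evaluation at $v$ is a non-zero $\sigma$-invariant functional on the indecomposable invariants of degree $d$. Thus $\sigma$ has a fixed vector in $\pi_{2d}(X)\otimes\QQ$, and $\pi_{2d}(X^{h\sigma})$ is infinite. So $X^{h\sigma}$ is not the classifying space of a fusion system on a finite group.
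\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Brauer characters and unipotent classes}\label{sec:uni}

In this section and the next, $\bG$ is connected reductive in characteristic $p\ne\ell$, and $F$ is a Frobenius map for an $\FF_q$-structure. We refer to \cite{CE04,DM20} for Lusztig series and Lusztig induction. Let $\cE_\ell(G,1)$ be the union of the series $\cE(G,t)$ over the $\ell$-elements $t\in G^*$. It is a union of blocks \cite{BrM}, the \emph{unipotent blocks}. Let $d^1$ be multiplication by the characteristic function of the set of $\ell'$-elements. It commutes with $R_\bL^\bG$, with $\tw*R_\bL^\bG$ and with block projections. We consider three spaces of class functions:
\begin{itemize}
 \item $\cU(G)$, the span of the unipotent characters;
 \item $\cB(G)=d^1\CC\cE_\ell(G,1)$, the span of the Brauer characters in unipotent blocks;
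 \item $\cN(G)$, the functions supported on unipotent elements.
\end{itemize}

The space $\cN(G)$ has a basis indexed by the $F$-stable irreducible equivariant local systems on unipotent classes. Lusztig's generalised Springer correspondence \cite{Lu84b}, \cite[\S24]{Lu85} therefore gives
\begin{equation}\label{eq:springer}
 \dim\cN(G)_\chi=\sum_{(\bL,c)}|\Irr(N_\bG(\bL)/\bL)^F|,
\end{equation}
summed over the $F$-stable classes of cuspidal data $(\bL,c)$ with central character $\chi$. These data and their relative Weyl groups are listed in \cite[\S\S10--15]{Lu84b}. Let $\bG$ be simple and simply connected and $p$ good. If $\chi$ has $2$-power order, or if $\bG$ has type $A$, then \eqref{eq:springer} is term by term the corresponding entry of Table~\ref{tab:two}.

The next lemma is an equivariant form of Geck's count \cite{Ge94}. It allows $p$ to be bad, which we shall exploit in Section~\ref{subsec:E67}.

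\begin{lem}\label{lem:res}
 Assume that $\bG$ is semisimple and simply connected, and that no prime other than $\ell$ and $p$ is bad for $\bG$. If $\chi$ has $\ell$-power order, then restriction to unipotent elements is an isomorphism $\cB(G)_\chi\to\cN(G)_\chi$.
\end{lem}

\begin{proof}
The connected centraliser of a semisimple element whose order involves only good primes is a Levi subgroup \cite[Prop.~2.1]{GH91}. By hypothesis this applies to all semisimple $\ell'$-elements.

Let $f\in\cB(G)$ vanish on unipotent elements, and let $su$ be the Jordan decomposition of an $\ell'$-element of $G$. The group $\bL=C_\bG(s)$ is connected, so it is a Levi subgroup. The character formula gives $f(su)=\tw*R_\bL^\bG f(su)$. Now $\tw*R_\bL^\bG f$ lies in $\CC\cE_\ell(L,1)$, and the central $\ell'$-element $s$ is in the kernel of every character in $\cE_\ell(L,1)$. So $f(su)=\tw*R_\bL^\bG f(u)$, which is zero by the character formula. This proves injectivity.

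For surjectivity put $\hat\bG=(\bG\times\bT)/Z(\bG)_{\ell'}$, where $\bT$ is an $F$-stable maximal torus. Then $Z(\hat\bG)/Z^\circ(\hat\bG)$ is an $\ell$-group. So every semisimple $\ell'$-element $s\in\hat G^*$ has connected centraliser, which is a Levi subgroup $\bL^*$. Hence every irreducible character of $\hat G$ has the form $\pm R_\bL^{\hat\bG}(\hat s\lambda)$, with $\hat s$ the linear character defined by such an $s$ and $\lambda\in\cE_\ell(L,1)$. On unipotent elements this agrees with $\pm d^1R_\bL^{\hat\bG}(\lambda)$. Thus $\cB(\hat G)\to\cN(\hat G)$ is onto.

The group $\hat G$ acts on $G$ through the $\ell'$-part of $H^1(F,Z(\bG))$. So every $h\in\cN(G)_\chi$ is $\hat G$-invariant, and is the image of some $f\in\cB(\hat G)$. The $\chi$-component of $f|_G$ lies in $\cB(G)_\chi$ and restricts to $h$.
\end{proof}

We recall from \cite{En00} and \cite[Ch.~21]{CE04} that the principal block is the only unipotent block of $G$ in the following two cases.
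\begin{enumerate}
 \item[(B1)] $\ell=2$ and all factors of $\bG$ have type $A$, $B$, $C$ or $D$, with triality allowed.
 \item[(B2)] $\ell\mid q-1$, all factors have type $A$, and $F$ acts on the Dynkin diagram with $\ell$-power order.
\end{enumerate}
Together with Lemma~\ref{lem:res} this gives:

\begin{prop}\label{prop:classical}
 Let $\bG$ be simple and simply connected and satisfy {\rm(B1)} or {\rm(B2)}. Then $l_\chi(G)=\dim\cN(G)_\chi$ for all $\chi$ of $\ell$-power order.\qed
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exceptional groups at bad primes}\label{sec:exc}

In exceptional types there are several unipotent blocks, and we have to separate the principal block from the others.

\subsection{Adjoint groups}
Here $\bG$ is adjoint of exceptional type and $\ell$ is bad for $\bG$. We assume that $q=p$ is a sufficiently large prime with $p\equiv1\pmod\ell$, and that $p\equiv1\pmod4$ if $\ell=2$. We take $F$ split, except that $G=\tw2E_6(p)$ is allowed when $\ell=2$.

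For split $F$, each unipotent character $\rho$ has an associated almost character $R_\rho$. It also has a root of unity $\omega_\rho$, given by its Frobenius eigenvalue \cite[Ch.~4 and~11]{Lu84a}. We have $\omega_\rho=1$ exactly for the principal series and for the cuspidal characters
\begin{equation}\label{eq:omega1}
 G_2[1],\quad F_4^{I}[1],\quad F_4^{II}[1],\quad E_8^{I}[1],\quad E_8^{II}[1].
\end{equation}
In types $F_4$ and $E_8$ we write $\rho^I$ for $F_4^I[1]$ and $E_8^I[1]$. This is the character with label $(g_2',\varepsilon)$, where $g_2'$ is a double transposition in $\fS_4$ or $\fS_5$.

For an $F$-stable Levi subgroup $\bL$, let $\Cus(L)$ be the space of class functions killed by all proper Lusztig restrictions. We use the following results. The first three are due to Lusztig \cite{Lu85,Lu90} and Shoji \cite{Sh95}; the cuspidal character sheaves are tabulated in \cite[App.~A]{DLM}. The fourth is read off from Enguehard's classification \cite[Thm.~A and \S3.2]{En00}.
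\begin{enumerate}
 \item[(E1)] The characteristic functions of the $F$-stable cuspidal character sheaves on $\bL$ form a basis of $\Cus(L)$. The map $R_\bL^\bG$ sends each of them into the span of the characteristic functions of the character sheaves with that cuspidal support.
 \item[(E2)] Each of these basis elements has the form $\hat z\gamma$, where $z\in Z(\bL^*)^F$ and $\gamma\in\cU(L)$ belongs to a cuspidal unipotent character sheaf. The function $\gamma$ is inflated from a function on $\bL_\ad^F$ supported on one geometric class. We call the order of the semisimple part of this class the \emph{level} of $\gamma$, and also of all character sheaves with this cuspidal support.
 \item[(E3)] The characteristic functions of the unipotent character sheaves form a basis of $\cU(G)$. For split $F$ they are scalar multiples of the $R_\rho$. The level of $R_\rho$ is the order of $\omega_\rho$, except that $R_{\rho^I}$ has level $2$.
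 \item[(E4)] For split $F$, a unipotent character $\rho$ lies in $B_0(G)$ if and only if $\omega_\rho$ has $\ell$-power order, except that $\rho^I$ has defect zero when $\ell$ is odd. The only non-principal unipotent $2$-blocks of $\tw2E_6(p)$ are two blocks of defect zero.
\end{enumerate}

\begin{lem}\label{lem:kernel}
 The map $d^1:\cU(G)\to\cB(G)$ is surjective. Its kernel $K$ is spanned by the characteristic functions of the unipotent character sheaves of level divisible by~$\ell$.
\end{lem}

\begin{proof}
Let $V$ be $\cU$ or $\cB$. The spaces $V(L)$ are preserved by conjugation and by Lusztig induction and restriction. Adjunction and the Mackey formula \cite{BoM} therefore show that Lusztig induction is an isomorphism
$$\bigoplus_\bL\big(V(L)\cap\Cus(L)\big)^{N_G(\bL)}\longrightarrow V(G),$$
where $\bL$ runs over the $G$-classes of $F$-stable Levi subgroups. These isomorphisms commute with $d^1$. By (E1) and (E3), it is enough to prove both assertions for the maps $d^1:\cU(L)\cap\Cus(L)\to\cB(L)\cap\Cus(L)$.

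By (E2), an element $f$ of the target is a combination of functions $\hat z\gamma$ with $z$ an $\ell$-element. As $f=d^1f$ and $d^1(\hat z\gamma)=d^1\gamma$, the map is onto. Since $Z(\bL)$ is connected, the $\ell'$-elements of $L$ map onto those of $\bL_\ad^F$. So $d^1$ kills the $\gamma$ of level divisible by $\ell$, and it is injective on the span of the others.
\end{proof}

The next proof uses the well-known action of the modular group on Lusztig's families through commuting pairs; compare \cite{Lu94}.

\begin{prop}\label{prop:adjoint}
 We have $l(G)=|\Irr(W)|+1$ in types $G_2$, $F_4$ and $E_8$, and $l(G)=|\Irr(W)|$ in types $E_6$, $\tw2E_6$ and $E_7$.
\end{prop}

\begin{proof}
In type $E_6$, three of the $30$ unipotent character sheaves have even level. So for $\tw2E_6(p)$, Lemma~\ref{lem:kernel} and (E4) give $l(G)=30-3-2=25$.

Now let $F$ be split. Let $V$ be the span of the $\rho$ with $\omega_\rho$ of $\ell$-power order. Let $K_0$ be the span of the $R_\rho$ with $\omega_\rho$ of order divisible by $\ell$. We claim that
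\begin{equation}\label{eq:claim}
 \dim V/(V\cap K_0)=|\{\rho\mid\omega_\rho=1\}|.
\end{equation}
This can be checked one family at a time. In the three exceptional families of $E_7$ and $E_8$ the roots of unity are $1,1,i,-i$. There $K_0$ has zero component if $\ell$ is odd, and $V$ contains the whole family if $\ell=2$. So each of these families contributes $2$ to both sides.

Any other family is indexed by the classes of pairs $(x,\theta)$, with $x$ in a finite group $\Gamma$ and $\theta\in\Irr(C_\Gamma(x))$, and $\omega_{(x,\theta)}=\theta(x)/\theta(1)$. We identify its span with the space of $\Gamma$-invariant functions on commuting pairs in $\Gamma$. Here $(x,\theta)$ corresponds to the function with value $\theta(h)$ at $(x,h)$ that vanishes when the first entry is not conjugate to $x$. Put $m=|\Gamma|$. Commuting pairs are homomorphisms $(\ZZ/m)^2\to\Gamma$, so this space is acted on by
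$$\GL_2(\ZZ/m)=\GL_2(\ZZ/m_\ell)\times\GL_2(\ZZ/m_{\ell'}).$$
Consider the elements given by $(Tf)(g,h)=f(g,gh)$ and $(Sf)(g,h)=f(h,g)$. Then $T\rho=\omega_\rho\rho$. The matrix of $S$ is Lusztig's Fourier matrix, so $S\rho=R_\rho$. Hence $T'=STS$ satisfies $T'R_\rho=\omega_\rho R_\rho$.

The components of $T$ and $T'$ in the two direct factors are their $\ell$-parts and $\ell'$-parts. Within the family, $V$ is the fixed space of $T_{\ell'}$, and $K_0$ is the sum of the non-trivial eigenspaces of $T'_\ell$. These two operators commute and have coprime orders. So $V/(V\cap K_0)$ is isomorphic to the fixed space of $T'_\ell T_{\ell'}$. This element is conjugate to $T$ by the first component of $S$, which proves \eqref{eq:claim}.

By Lemma~\ref{lem:kernel}, $\CC\IBr(B_0(G))$ is spanned by the $d^1\rho$ with $\rho$ unipotent in $B_0(G)$. In types $G_2$, $E_6$ and $E_7$ these $\rho$ span $V$, and $K=K_0$. So $l(G)$ is the number in \eqref{eq:claim}.

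In types $F_4$ and $E_8$, $l(G)$ is one less than that number. Indeed, if $\ell$ is odd then $K=K_0$, but $V$ contains the additional character $\rho^I$ of defect zero. If $\ell=2$, then $V$ is spanned by the unipotent characters in $B_0(G)$, and $K=K_0\oplus\CC R_{\rho^I}$. The centraliser of $g_2'$ has order $8$, so $R_{\rho^I}$ is supported on pairs of $2$-elements. It is therefore fixed by $T_{2'}$, and so lies in $V$. The result now follows from \eqref{eq:omega1}.
\end{proof}

\subsection{Simply connected groups of types $E_6$ and $E_7$}\label{subsec:E67}
These groups have two bad primes. We choose the characteristic to be the one different from $\ell$, so that Lemma~\ref{lem:res} applies.

\begin{prop}\label{prop:E67}
 Let $\bG$ be simply connected, $F$ split and $\chi\ne1$.
 \begin{enumerate}
  \item[\rm(a)] If $\bG$ has type $E_6$, $\ell=3$ and $q$ is a power of $4$, then $l_\chi(G)=7$.
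  \item[\rm(b)] If $\bG$ has type $E_7$, $\ell=2$ and $q$ is a power of $3$, then $l_\chi(G)=26$.
 \end{enumerate}
\end{prop}

\begin{proof}
The cuspidal data with central character $\chi$ in these characteristics are given in \cite[\S15]{Lu84b}. In case (a) there are two on $\bG$, and one on a Levi subgroup $2A_2$ with relative Weyl group $W(G_2)$. In case (b) there are three on $\bG$, and one on a Levi subgroup $3A_1$ with relative Weyl group $W(F_4)$. All of them are $F$-stable, as $F$ is split and centralises $Z(\bG)$. By Lemma~\ref{lem:res} and \eqref{eq:springer}, $\cB(G)_\chi$ has dimension $8$ or $28$ respectively.

Let $\cC$ be the $\chi$-part of the span of the ordinary characters in non-principal unipotent blocks. Put $c=1$ in case (a) and $c=2$ in case (b). We have to show that $\dim d^1\cC=c$. Fix a regular embedding $\bG\le\tilde\bG$.

\smallskip\noindent\emph{Step 1: centralisers.}
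Let $x$ be a non-central $\ell$-element of $G$ or of $G^*$, with connected centraliser $\bC$. Conjugate $x$ to an element $y$ of a split torus. Then $F$ acts on the roots of $\bC$ through some $w\in W$ with ${}^w(y^q)=y$. As $q\equiv1\pmod\ell$, some $w^{\ell^k}$ fixes $y$. The component group of the centraliser of $y$ is an $\ell$-group. Hence $F$ acts on the Dynkin diagram of $\bC$ with $\ell$-power order. By (B1) and (B2), $\bC^F$ can have a non-principal unipotent block only if $\bC$ is a Levi subgroup of type $D_4$ or $D_5$ in case (a), or of type $E_6$ in case~(b).

\smallskip\noindent\emph{Step 2: $\dim\cC=\ell\dim d^1\cC$.}
Let $f\in\cC$, let $x\in G$ be a non-central $\ell$-element, and put $\bC=C_\bG(x)$. Consider the function $y\mapsto f(xy)$ on the $\ell'$-elements of $\bC^F$. By Brauer's second and third main theorems and \cite[Thm.~3.2]{BrM}, it involves only non-principal unipotent blocks. So it vanishes, unless $\bC$ is one of the Levi subgroups in Step~1. These have connected centre, so that $\tilde G=G\,(Z(\bC)Z(\tilde\bG))^F$. The $G$-class of $xy$ is then $\tilde G$-stable, and $f(xy)=0$ because $\chi\ne1$.

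Thus every $f\in\cC$ is supported on the $\ell$-sections of the $\ell$ central elements. The space $\cC$ is stable under $d^1$ and under translation by $Z(G)$, so the claim follows.

\smallskip\noindent\emph{Step 3: $\dim\cC=\ell c$.}
The dimension of $\cC$ is the number of $\tilde G$-orbits of length $\ell$ on the characters in non-principal unipotent blocks. By \cite[Prop.~5.1]{Lu88}, the orbits of length $\ell$ on $\cE_\ell(G,1)$ correspond to the $G^*$-classes of pairs $(t,\lambda)$ of the following kind: $t\in G^*$ is an $\ell$-element with disconnected centraliser, and $\lambda$ is a $C_{G^*}(t)$-stable unipotent character of $C^\circ_{\bG^*}(t)^F$. Lift $t$ to an $\ell$-element $\tilde t\in\tilde G^*$, and let $\rho\in\cE(\tilde G,\tilde t)$ have Jordan correspondent $\lambda$. The orbit consists of the constituents of $\rho|_G$. It lies in $B_0(G)$ if and only if $\rho$ lies in $B_0(\tilde G)$. We show that this happens if and only if $\lambda$ lies in the principal block.

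Suppose that $\lambda$ is in the principal block. By \cite[Thm.~B]{En00} or \cite[Thm.~1]{KM}, characters of $\cE(\tilde G,\tilde t)$ whose Jordan correspondents lie in one block also lie in one block. So we may assume $\lambda=1$. Then $\pm\rho$ is an average of characters $R_\bT^{\tilde\bG}(\theta)$ with $\theta$ of $\ell$-power order. Each of these satisfies $\langle d^1R_\bT^{\tilde\bG}(\theta),1\rangle=1/|T|_\ell$. So $\langle d^1\rho,1\rangle\ne0$, and $\rho$ lies in $B_0(\tilde G)$.

Suppose that $\lambda$ is not in the principal block. Since the centraliser of $t$ is disconnected, its diagram is a proper subdiagram of the extended Dynkin diagram that is stable under the fundamental group \cite{Bo05}. By Step~1 it is $D_4$ in case (a) and $E_6$ in case (b). This determines the geometric class of $t$, and $t$ has order $\ell$. We have $\rho=\pm R_\bM^{\tilde\bG}(\theta\lambda)$, where $\bM$ is the Levi subgroup dual to the centraliser of $\tilde t$, $\theta$ is linear of $\ell$-power order, and $\lambda$ is viewed as a character of $M$. Identifying $\bG^*$ with $\tilde\bG/Z(\tilde\bG)$, we may take $\bM=C_{\tilde\bG}(x)$ for an $\ell$-element $x\in\tilde G$ above $t$.

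The projection of the regular character to $\cE_\ell(\tilde G,1)$ is a combination of the functions $d^1R_\bT^{\tilde\bG}(1)$. So $\langle d^1\rho,\varphi\rangle\ne0$ for some unipotent character $\varphi$, which lies in the block of $\rho$. By adjunction, $\langle d^1\lambda,\tw*R_\bM^{\tilde\bG}\varphi\rangle\ne0$. For $\ell'$-elements $y\in M$ we have
$$\tw*R_\bM^{\tilde\bG}\varphi(y)=\tw*R_\bM^{\tilde\bG}\varphi(xy)=\varphi(xy).$$
By Brauer's second and third main theorems, $\varphi$ is not in $B_0(\tilde G)$. Hence neither is $\rho$.

It remains to count the pairs with $\lambda$ non-principal. The geometric class of $t$ splits into $\ell$ rational classes. Their connected centralisers have types $D_4(q)$, $\tw3D_4(q)$, $\tw3D_4(q)$ in case (a), and $E_6(q)$, $\tw2E_6(q)$ in case (b). By \cite{En00}, each has exactly $c$ unipotent characters outside the principal block. These are the cuspidal character of $D_4(q)$, the character $\tw3D_4[-1]$, and the characters $E_6[\zeta_3^{\pm1}]$ and $\tw2E_6[\zeta_3^{\pm1}]$. All of them are stable under automorphisms \cite{Lu88}. So there are $\ell c$ pairs.
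\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}\label{sec:proofs}

By Proposition~\ref{prop:product} it remains to compute the numbers $n_i(\chi)$ for a convenient choice of models. We fix $i$ and drop it from the notation, writing $Y=X_i$.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Write $\sigma=\tau\psi^q$ as in Lemma~\ref{lem:simple}(a). We show that $n(\chi)=\kappa_\ell(W_{\sigma,\chi})$.

Suppose first that $\tau=1$. Then $q\ne1$, and by (T1) we may assume that $q$ is a large prime. If $\ell$ is very good, then $Z(Y)=1$ and the claim is \eqref{eq:kms}. By \cite[Prop.~2.6]{KMS} there are three other cases.
\begin{itemize}
 \item $Y$ is an Aguad\'e group, with Weyl group $G_{12}$, $G_{29}$, $G_{31}$ or $G_{34}$. Then $n(1)=|\Irr(W)|+1$ by \cite[Thm.~4.4]{KMS}.
 \item $W=\fS_m$ with $\ell\mid m$. By Proposition~\ref{prop:classical} and \eqref{eq:springer}, $n(\chi)=\mathsf p(m/d)$ for $\chi$ of order $d$.
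 \item $Y$ is of exceptional Lie type and $\ell$ is bad. Then $n(1)=\kappa_\ell(W)$ by \eqref{eq:n1} and Proposition~\ref{prop:adjoint}. A character $\chi\ne1$ occurs only for $E_6$ and $\ell=3$. Since $4$ generates $1+3\ZZ_3$ topologically, we may choose the model over a field whose order is a power of $4$. Proposition~\ref{prop:E67}(a) gives $n(\chi)=7=\kappa_3(W(G_2))$.
\end{itemize}

Suppose next that $\tau\ne1$ has order prime to $\ell$. If $Z(Y)\ne1$, then $\tau=\psi^\xi$ for a root of unity $\xi\ne1$. As $\xi q\not\equiv1\pmod\ell$, only $\chi=1$ is $\sigma$-invariant. So in any case $n(1)=\bw(Y,\sigma)=\bw(Y',\psi^q)$, with $Y'$ as in (T3). We may assume that $Y'$ is non-trivial, and we claim that its centre is trivial.

If $\ell$ is very good for $Y$, this follows from \cite[Prop.~2.9]{KMS}. Otherwise either $Z(W)\ne1$, or $W$ is $\fS_m$ or $W(E_6)$ and $\tau=\psi^\xi$. In both cases $W_\sigma$ contains a non-trivial scalar; in the second case it is $\xi^{-1}$. Such a scalar has no non-zero fixed points on the discrete torus, which proves the claim. The case $\tau=1$, applied to the simple factors of $Y'$, now gives $n(1)=\kappa_\ell(W_\sigma)$.

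Finally let $\ell=3$ and let $\tau$ be a triality, so that $W_\sigma=W(G_2)$. There is a model $\tw3D_4(p)$ with $p\equiv1\pmod3$. Its eight unipotent characters form a basic set for the unipotent blocks \cite[Thm.~5.1]{GH91}, and all but $\tw3D_4[-1]$ lie in the principal block \cite{En00}. So $n(1)=7=\kappa_3(W_\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We show that $n(\chi)=u(Y,\sigma,\chi)$. For $Y=\DI(4)$, every Benson--Solomon fusion system has $12=|\Irr(G_{24})|$ weights \cite{LS}. In the second case of Lemma~\ref{lem:simple}(b), the Sylow $2$-subgroup is abelian of order $8$, and its automiser is the Frobenius group of order $21$. So there are $5$ weights, while $|\Irr(W)^\sigma|=4$.

In all other cases there is a model over $\FF_p$ for a large prime $p\equiv1\pmod4$. For the classical types we apply Proposition~\ref{prop:classical} and \eqref{eq:springer}. For the exceptional types, $n(1)$ is given by \eqref{eq:n1} and Proposition~\ref{prop:adjoint}. This leaves type $E_7$ with $\chi\ne1$. Here $\Out(Y)=\ZZ_2^\times/\{\pm1\}$ is topologically generated by $3$. So we may choose the model in characteristic $3$, and Proposition~\ref{prop:E67}(b) gives $n(\chi)=26$.
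\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equality}]
In both theorems the term of each $\chi\in\Irr(\cZ)^\sigma$ is positive. For odd $\ell$ the term of $\chi=1$ is $\kappa_\ell(W_\sigma)$, which gives (a). For $\ell=2$ we have $|\Irr(W)^\sigma|=\prod_{i\in I}|\Irr(W_i)^{\sigma_i}|$, and Table~\ref{tab:two} shows that $u(X_i,\sigma_i,1)\ge|\Irr(W_i)^{\sigma_i}|$. In the classical types, the first additional term is $j=3$ for $B_n$, $t=6$ for $C_n$ and $j=4$ for $D_n$. This gives (b).
\end{proof}

We end with the consequence for finite reductive groups.

\begin{cor}\label{cor:lie}
 Let $\bG$ be connected reductive in characteristic $p\ne\ell$, with a Steinberg endomorphism $F$. The number of simple modules in the principal $\ell$-block of $\bG^F$ is given by Theorem~\ref{thm:odd} or Theorem~\ref{thm:two}. If $\ell=2$, $p$ is good, $F$ is a Frobenius map and $Z(\bG)/Z^\circ(\bG)$ is a $2$-group, then it equals the number of unipotent classes of $\bG^F$.
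\end{cor}

\begin{proof}
A power of $F$ acts on $L$ as a non-trivial power of $p$, so the associated self-equivalence is admissible. The first assertion follows from (T2) and Theorem~\ref{thm:awc}. For the second, the number of unipotent classes is $\sum_\chi\dim\cN(G)_\chi$. By \eqref{eq:springer} this is the sum in Theorem~\ref{thm:two}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
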